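# The Scale of the Pareto Frontier for Random Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mennle and Seuken proved that the Pareto frontier between the manipulability and the deficit of random ordinal mechanisms is convex and piecewise linear. We sharpen their theorem for strict preferences by determining how steep the frontier can be: with $n$ agents and a fixed number $m$ of alternatives, the largest slope across all desiderata is $\Theta(n)$. The upper bound comes from a stable version of Gibbard's theorem. Every $\varepsilon$-approximately strategyproof mechanism becomes exactly strategyproof when a suitable second mechanism is mixed in with weight $O(m^5n\varepsilon)$. This extends Gibbard's theorem from the range $\varepsilon=o(1/n^2)$ of Birrell and Pass to the optimal range $\varepsilon=o(1/n)$. It also leads to a complete characterization of the shapes that frontiers can take in large settings. For Plurality and Veto scoring, we determine the tail of the limiting frontier up to a factor $1-1/(m-1)^2$.

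## 1 Introduction

A committee that fills a position, or a town that chooses a building site, has to rely on the rankings that its members report. If the mechanism rewards insincere reports, the decision may reflect nobody's true preferences. If it never rewards them, it may have to select poor alternatives with substantial probability. A designer may therefore tolerate a small gain from misreporting in exchange for better decisions. In this paper, we ask how large that gain must be before the exchange achieves anything. We consider random mechanisms on the full domain of strict preferences.

### 1.1 Relaxing Strategyproofness

By Gibbard's (1977) theorem, a strategyproof mechanism is a lottery over mechanisms that either listen to a single agent or choose between two fixed alternatives. Mennle and Seuken (2015) studied what becomes possible when agents may gain up to $\varepsilon$ by misreporting. They measured the failure to meet a desideratum by a *deficit* and considered the lowest deficit $\delta(\varepsilon)$ attainable at each $\varepsilon$. Their main theorem divides the resulting *Pareto frontier* into finitely many linear segments, each consisting of mixtures (*hybrids*) of the optimal mechanisms at its endpoints.

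### 1.2 Measuring Marginal Returns

The *marginal return* of a segment is the reduction in deficit per unit of manipulability. By convexity, it is highest on the first segment. However, the theorem of Mennle and Seuken gives no bound on it. For all that theorem says, a manipulability of $2^{-n}$ could remove a constant deficit, and on some restricted domains this does happen (Remark 1).

For the full strict domain, Birrell and Pass (2011) showed that Gibbard's conclusion persists approximately when $\varepsilon=o(1/n^2)$. They also showed that every deterministic rule can be approximated once $\varepsilon$ is large compared to $1/n$. This leaves a gap of a factor $n$.

### 1.3 Repairs and the Scale of the Pareto Frontier

**Repairing Manipulable Mechanisms.** Our first result closes the gap. Every $\varepsilon$-approximately strategyproof mechanism is a component, with weight $1-O(m^5n\varepsilon)$, of a strategyproof hybrid (Theorem 1). No anonymity, neutrality, or unanimity is assumed.

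**The Slope of the Pareto Frontier.** Our main result adds a scale to the theorem of Mennle and Seuken. For every desideratum, all marginal returns are $O(m^5n)$, and for some desiderata they are $\Omega(mn)$ (Theorem 2). Thus, the natural unit of manipulability is $1/n$.

**Characterization of Limit Frontiers.** We then measure manipulability in this unit and let $n$ grow. Up to a scaling of the axes, a non-negative function is a limit of Pareto frontiers *if and only if* it is convex, non-increasing, and Lipschitz (Theorem 3). For scoring desiderata the limit always exists, and we give nearly matching bounds on it for Plurality and Veto.

In summary, manipulability of order below $1/n$ is asymptotically worthless for every desideratum, and we identify all shapes that the trade-off can take at order $1/n$.

## 2 Related Work

The closest earlier results are those of Mennle and Seuken (2015), whose model we adopt, and of Birrell and Pass (2011). The latter introduced approximate strategyproofness for random voting rules, proved upper and lower bounds on the approximation of target rules, and extended Gibbard's theorem to $\varepsilon=o(1/n^2)$. Like Gibbard's proof, ours analyzes swaps of adjacent alternatives. Its additional ingredient is a way to control the error of all agents at once.

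Other work relaxes different assumptions. Leung, Lui, and Pass (2015) and Brandt, Lederer, and Romen (2022) obtained robust random dictatorship theorems by weakening unanimity or efficiency. Carroll (2013) measured gains under i.i.d. beliefs. Mossel and Rácz (2015) bounded the frequency of manipulation, and Berker et al. (2026) compared a misreport with additional truthful votes. We consider the worst-case gain and approximate the mechanism at every profile.

Our main tool descends from the theorem of Kalton and Roberts (1983) that a nearly additive set function is close to an additive one, with an error independent of the size of the ground set. Feige, Feldman, and Talgam-Cohen (2017) and Ho and Kania (2026) refined the constants. The idea of combining duality with sparse concentrating graphs comes from this line of work. We prove a version for large alphabets, using a recursion that resembles circuits for sorting short keys (Asharov, Lin, and Shi, 2021).

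Finally, Mennle and Seuken conjectured from computations that the Plurality and Veto frontiers approach an L-shape. The qualitative statement already follows from the mechanisms of Birrell and Pass or of McSherry and Talwar (2007). Our contribution to this question is the existence of the rescaled limit and the two-sided bound on it. The mechanism in our upper bound is the *sparsemax* map of Martins and Astudillo (2016). Epasto et al. (2020) used related piecewise linear maps to obtain approximate incentive compatibility.

## 3 Formal Model

There are a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m\ge2$ alternatives. A *profile* $\mathbf P=(P_i)_{i\in N}$ assigns a strict order on $M$ to each agent, and all profiles are admitted. A *top set* of $P_i$ consists of its first $r$ alternatives for some $r\in\{0,\dots,m\}$. We write $A_a(P_i)$ for the set of alternatives above $a$ in $P_i$, and $N_{ab}(\mathbf P)$ for the set of agents who rank $a$ above $b$.

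For each pair $\{a,b\}$, fix an order of the other alternatives. For $S\subseteq N$, let $\mathbf P^{ab}(S)$ be the profile in which the orders of the agents in $S$ begin with $a\succ b$, all other orders begin with $b\succ a$, and all continue in the fixed order. We write $z_+=\max(z,0)$.

A *mechanism* $\varphi$ maps profiles to lotteries over $M$, and $\varphi_U=\sum_{a\in U}\varphi_a$. The *distance* of two mechanisms is the largest total variation distance of their lotteries at any profile. Their *$\beta$-hybrid* is $(1-\beta)\varphi+\beta\varphi'$, where $\beta\in[0,1]$.

A mechanism is *$\varepsilon$-approximately strategyproof* if no misreport raises an agent's expected utility by more than $\varepsilon$, for any utility $M\to[0,1]$ consistent with her true order. It is *strategyproof* if this holds with $\varepsilon=0$.

**Fact 1** (Mennle and Seuken, 2015, Theorem 1). *A mechanism $\varphi$ is $\varepsilon$-approximately strategyproof if and only if $\varphi_U(P_i',P_{-i})-\varphi_U(P_i,P_{-i})\le\varepsilon$ for all $i$, $\mathbf P$, $P_i'$, and all top sets $U$ of $P_i$.*

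A *desideratum function* gives each alternative a value $d(a,\mathbf P)\in[0,1]$ at each profile. Together with $N$ and $M$, it forms a *problem*. The *deficit* of $\varphi$ is
$$\delta(\varphi)=\max_{\mathbf P}\Big(\max_a d(a,\mathbf P)-\sum_a\varphi_a(\mathbf P)\,d(a,\mathbf P)\Big).$$
For $\varepsilon\ge0$, let $\delta(\varepsilon)$ be the lowest deficit of an $\varepsilon$-approximately strategyproof mechanism, and let $\mathrm{Opt}(\varepsilon)$ be the set of such mechanisms that attain it.

**Fact 2** (Mennle and Seuken, 2015, Theorem 3 and Corollary 1). *In every problem, $\varepsilon\mapsto\delta(\varepsilon)$ is convex and non-increasing. There are supporting manipulability bounds $0=\varepsilon_0<\dots<\varepsilon_K$ with $\delta(\varepsilon_K)=0$ such that $\delta$ is linear on each $[\varepsilon_{k-1},\varepsilon_k]$ and, for $\beta\in[0,1]$,*
$$\mathrm{Opt}\big((1-\beta)\varepsilon_{k-1}+\beta\varepsilon_k\big)=(1-\beta)\,\mathrm{Opt}(\varepsilon_{k-1})+\beta\,\mathrm{Opt}(\varepsilon_k).$$

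Throughout, $C_m=10^4m^5$. We have not optimized this constant.

## 4 Repairing Manipulable Mechanisms

In this section, we show that a small amount of manipulability can always be cancelled by a small amount of mixing.

**Theorem 1.** *For every $\varepsilon$-approximately strategyproof mechanism $\varphi$, there are a mechanism $\varphi'$ and a weight $\beta\le C_mn\varepsilon$ such that the hybrid $\psi=(1-\beta)\varphi+\beta\varphi'$ is strategyproof. In particular, $\varphi$ is within distance $C_mn\varepsilon$ of a strategyproof mechanism.*

*Proof Outline (formal proof in Appendix B.1).* From each $\varphi_a$ we subtract terms that depend only on single pairwise comparisons. In the remainder, any coalition interacts with its complement by at most $O(mn\varepsilon)$. Separating the agents one at a time would multiply this error by $n$. Lemma 1 in Appendix A separates them all at once and multiplies it only by $O(m)$. We then add mass twice: first to make the total mass constant, and then to ensure that raising an alternative never hurts it. Normalizing gives $\psi$. ∎

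To interpret the theorem, recall that a mechanism is *unilateral* if it depends on only one agent's report, and *duple* if it only ever selects from two fixed alternatives.

**Fact 3** (Gibbard, 1977). *Every strategyproof mechanism is a convex combination of strategyproof mechanisms that are unilateral or duple.*

Thus, for fixed $m$ and $\varepsilon=o(1/n)$, every $\varepsilon$-approximately strategyproof mechanism is within distance $o(1)$ of such a combination.

The random dictatorship theorem is stable in the same range. A mechanism is *unanimous* if it selects $a$ whenever all agents rank $a$ first. A *random dictatorship* draws an agent from a fixed distribution and selects her first choice.

**Corollary 1.** *For $m\ge3$, every unanimous, $\varepsilon$-approximately strategyproof mechanism is within distance $(m+4)C_mn\varepsilon$ of a random dictatorship.*

The proof is given in Appendix B.2.

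## 5 The Pareto Frontier

We now use Theorem 1 to bound the slopes of the frontier. Then we show that in large settings there is no further restriction on its shape.

### 5.1 Bounds on Marginal Returns

**Definition 1** (Marginal Return). The *marginal return* of the $k$th segment in Fact 2 is
$$\sigma_k=\frac{\delta(\varepsilon_{k-1})-\delta(\varepsilon_k)}{\varepsilon_k-\varepsilon_{k-1}}.$$

The following is our main result.

**Theorem 2.** *Let $n\ge1$ and $m\ge2$.*

1. *In every problem, $C_mn\ge\sigma_1\ge\dots\ge\sigma_K\ge0$. Hence $|\delta(\varepsilon)-\delta(\varepsilon')|\le C_mn|\varepsilon-\varepsilon'|$ for all $\varepsilon,\varepsilon'\ge0$.*
2. *In some problem, $\sigma_1\ge\lfloor m/2\rfloor\, n/2$.*

*Proof Outline (formal proof in Appendix B.3).* For the first statement, we repair a mechanism in $\mathrm{Opt}(\varepsilon_1)$. For the second, we let the desideratum depend on the parity of the reported order. Strategyproof mechanisms cannot exploit this parity, but slightly manipulable ones can. ∎

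Statement 1 also holds, with the same proof, for the *ex-ante* deficit, which averages over profiles instead of maximizing. Statement 2 implies that the factor $n$ in Theorem 1 is optimal, and that $C_m$ cannot be replaced by a constant independent of $m$.

*Remark 1* (Domain Restrictions). Fact 2 remains true if only a subset of the profiles is admitted. Theorem 2 cannot hold in that generality. Identify the profiles composed of $a\succ b\succ c$ and $b\succ a\succ c$ with the vertices of the $n$-cube. Admit only those on an induced path of length $L=\Omega(2^n)$, which exists by Abbott and Katchalski (1988). Give value 1 to $c$ at one end and to $a$ at the other, and value 0 otherwise. Since $\{a,b\}$ is always a top set, strategyproofness makes $\varphi_c$ constant, so $\delta(0)\ge1/2$. Shifting probability $1/L$ from $c$ to $a$ at each step gives $\delta(1/L)=0$. Hence $\sigma_1\ge L/2$.

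### 5.2 A Characterization of Limit Frontiers

**Definition 2** (Limit Frontier). Fix $m$. A function $F:[0,\infty)\to[0,1]$ is a *limit frontier* if there are problems with $m$ alternatives and $n\to\infty$ agents whose frontiers $\delta_n$ satisfy $\delta_n(t/n)\to F(t)$ for all $t\ge0$.

To construct limit frontiers, we use a family of problems that can be solved exactly.

**Proposition 1.** *Let $n\ge2$, $r=\lfloor n/2\rfloor$, and $w_1,\dots,w_r\in[0,1/2]$. For every $m\ge2$, there is a problem with*
$$\delta(\varepsilon)=\max_{1\le h\le r}w_h(1-h\varepsilon)_+\quad\text{for all }\varepsilon\ge0.$$

The proof is given in Appendix B.4.

**Theorem 3.** *Fix $m\ge2$. For $f:[0,\infty)\to[0,\infty)$, the following are equivalent:*

1. *There are $\alpha,\alpha'>0$ such that $t\mapsto\alpha f(\alpha't)$ is a limit frontier.*
2. *The function $f$ is convex, non-increasing, and Lipschitz.*

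*Proof Outline (formal proof in Appendix B.5).* Necessity follows from Fact 2 and Theorem 2. For sufficiency, we approximate the supporting lines of $f$ by the lines of Proposition 1. ∎

For example, $e^{-t}$ is the shape of a limit frontier. The function $(1-\sqrt t)_+$ is not, although it is convex, non-increasing, and continuous. This conclusion needs the exact order $n$ in Theorem 2; a bound of order $n\log n$ would not give it.

## 6 Examples: Scoring Desiderata

A *scoring desideratum* has the form $d(a,\mathbf P)=\frac1n\sum_i s(a,P_i)$, where $s$ takes values in $[0,1]$ and does not depend on $n$. Its frontiers converge uniformly after rescaling.

**Proposition 2.** *For every scoring desideratum, $F(t)=\sup_n\delta_n(t/n)$ is a limit frontier. For all $n$ and all $t\ge0$,*
$$F(t)-\sqrt{\frac{\ln m}{2n}}\;\le\;\delta_n(t/n)\;\le\;F(t).$$

The proof is given in Appendix B.6.

*Plurality* scoring gives score 1 to the first choice and 0 to all other alternatives. *Veto* scoring gives score 0 to the last choice and 1 to all others. Mennle and Seuken computed both frontiers for $m=3$ and up to 18 agents.

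**Proposition 3.** *Let $m\ge3$. For both Plurality and Veto scoring,*
$$\Big(\frac{m-2}{m-1}\Big)^2\frac1{4(t+m)}\;\le\;F(t)\;\le\;\frac{m-2}{m}\cdot\frac1{4t},$$
*where the upper bound holds for $t>0$ and the lower bound for $t\ge m^2$.*

The proof is given in Appendix B.7.

The ratio of the two bounds tends to $1-1/(m-1)^2$ as $t$ grows. Thus, the corner of the conjectured L-shape has width of order $1/n$, and its tail lies between two nearby hyperbolas. Since $F$ is not constant, Theorem 2 and Proposition 2 also give $\sigma_1=\Theta(n)$ for both desiderata. The worst-case order is therefore attained by standard problems.

## 7 Conclusion

We have determined the scale of the Pareto frontier for strict preferences in three steps. First, every $\varepsilon$-approximately strategyproof mechanism can be repaired with weight $O(m^5n\varepsilon)$. Second, the largest marginal return is therefore $\Theta(n)$ for fixed $m$. Third, convexity, monotonicity, and a finite slope are the only restrictions on the shape of the frontier in large settings.

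Two questions remain open. The optimal dependence on the number of alternatives lies between $m$ and $m^5$. Moreover, our upper bounds use the full domain of strict preferences. Remark 1 shows that some assumption on the domain is necessary, but we do not know whether they extend to the full domain with indifferences.

# APPENDIX

## A Nearly Separable Functions

Let $X$ be a finite set and $G:X^N\to\mathbb R$. For $S\subseteq N$, $T=N\setminus S$, and $x,y\in X^N$, define the *interaction*
$$\square G(x_S,y_S\mid x_T,y_T)=G(x_S,x_T)-G(y_S,x_T)-G(x_S,y_T)+G(y_S,y_T).$$
Interactions telescope. If the move from $x_S$ to $y_S$ is split into consecutive moves, their interactions with a fixed move of $T$ add up to the original one. The same holds with $S$ and $T$ exchanged.

**Lemma 1.** *Suppose that $|X|\le2^\ell$ for an integer $\ell$, and that all interactions of $G$ have absolute value at most $\theta$. Then there are functions $r_i:X\to\mathbb R$ with*
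$$\Big|G(x)-\sum_{i\in N}r_i(x_i)\Big|\le202\,\ell\,\theta\quad\text{for all }x\in X^N.$$

For $|X|=2$, this is the Kalton–Roberts theorem with a weaker constant. The proof uses superconcentrators.

**Fact 4** (Pippenger, 1977). *For every $k$, there is a directed acyclic graph with $k$ inputs, $k$ outputs, and at most $40k$ edges in which every set of inputs is joined to every equally large set of outputs by vertex-disjoint paths, one for each of these inputs.*

*Proof of Lemma 1.* Call one symbol of $X$ the *blank*. After subtracting a constant, $G$ vanishes on the all-blank vector. We view elements of $X^N$ as rows. Rows are *disjoint* if no two are non-blank in the same position, and then they have a natural union.

Let $x,y$ be disjoint with union $z$. The interaction between $z$ and the all-blank row, with $S$ the set of non-blank positions of $x$, gives $|G(z)-G(x)-G(y)|\le\theta$. By induction, if $z$ is the union of $j\ge0$ disjoint rows $z^1,\dots,z^j$, then
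$$\big|G(z)-G(z^1)-\dots-G(z^j)\big|\le(j-1)_+\,\theta.\tag{1}$$
For a matrix $Z$ with rows in $X^N$, let $G(Z)$ be the sum of $G$ over its rows.

**Claim 1.** *Let $Z$ have $k$ rows. For each column, choose as many target positions in that column as it has non-blank entries. Then one can permute the entries within each column so that the non-blank ones occupy the targets and $G(Z)$ changes by at most $80k\theta$.*

*Proof.* Identify the rows of $Z$ with the inputs of the graph from Fact 4, and the rows of the new matrix with its outputs. Separately for each column, send the non-blank entries to the targets along vertex-disjoint paths. Label each edge and each vertex with the row whose $i$th entry is the symbol sent through it for column $i$, or the blank if there is none.

The label of a vertex $v$ is the disjoint union of the labels of its incoming edges and, if $v$ is an input, the corresponding old row. It is also the disjoint union of the labels of its outgoing edges and, if $v$ is an output, the corresponding new row. By (1), the sums of $G$ over these two collections differ by at most $\deg(v)\theta$. When we sum over $v$, the edge terms cancel, and the degrees add up to at most $80k$. ∎

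**Claim 2.** *Let $Z$ and $Z'$ have $k$ rows. Suppose that each column of $Z'$ is a permutation of the same column of $Z$ and contains fewer than $2^\ell$ distinct non-blank symbols. Then $|G(Z)-G(Z')|\le404\,k\ell\theta$.*

*Proof.* We use induction on $\ell$. For $\ell=0$, both matrices are blank.

For $\ell\ge1$, list the non-blank symbols of each column by non-increasing frequency. Class 0 contains the first symbol. Class 1 contains the second, fourth, and so on, and class 2 contains the third, fifth, and so on. Classes 1 and 2 each contain fewer than $2^{\ell-1}$ symbols. Each also fills at most $\lfloor k/2\rfloor$ entries of the column, because each of its symbols is preceded in the list by a symbol of another class that is at least as frequent.

Split $Z$ into matrices $Z_0,Z_1,Z_2$, each of which keeps the entries of one class and is otherwise blank. Split $Z'$ in the same way. By (1), the two splits incur a total error of at most $4k\theta$.

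Each column of $Z_0$ has at most one distinct non-blank symbol. Hence Claim 1 transforms $Z_0$ into exactly $Z_0'$, with error at most $80k\theta$.

Four more applications of Claim 1 move the non-blank entries of $Z_1,Z_1',Z_2,Z_2'$ into the first $\lfloor k/2\rfloor$ rows, with total error at most $320k\theta$. Delete the other rows, which are blank, and apply the induction hypothesis to the two resulting pairs. Altogether,
$$|G(Z)-G(Z')|\le404k\theta+2\cdot404\lfloor k/2\rfloor(\ell-1)\theta\le404k\ell\theta.\qquad∎$$

Let $\mathcal L$ be the linear space of functions of the form $\sum_i r_i(x_i)$. By linear programming duality,
$$\min_{H\in\mathcal L}\|G-H\|_\infty=\max\Big\{\sum_x\lambda(x)G(x):\ \|\lambda\|_1\le1,\ \lambda\perp\mathcal L\Big\}.$$
The maximum is taken over a rational polytope, so it is attained at a rational $\lambda$. Choose an integer $D\ge1$ such that $D\lambda$ is integral. Let $Z$ contain each row $x$ exactly $(D\lambda(x))_+$ times, and let $Z'$ contain it $(-D\lambda(x))_+$ times.

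Since $\lambda$ is orthogonal to the constants, both matrices have the same number $k\le D/2$ of rows. Since $\lambda$ is orthogonal to the indicator of $x_i=s$ for all $i\in N$ and $s\in X$, corresponding columns are permutations of each other. By Claim 2, the maximum equals $(G(Z)-G(Z'))/D\le202\ell\theta$. This proves Lemma 1. ∎

## B Omitted Proofs

### B.1 Proof of Theorem 1

Let $\varphi$ be $\varepsilon$-approximately strategyproof and put $\eta=n\varepsilon$. Applying Fact 1 in both directions gives the following property.

> (L) If one agent switches between two orders that have the common top set $U$, then $\varphi_U$ changes by at most $\varepsilon$.

**Step 1: Removing pairwise terms.** For $a\in M$, let $X_a$ be the set of subsets of $M\setminus\{a\}$, and write $A_a(\mathbf P)=(A_a(P_i))_{i\in N}$. Every element of $X_a^N$ is of this form.

If an agent changes her order but keeps the set $U$ above $a$, then $\varphi_a=\varphi_{U\cup\{a\}}-\varphi_U$ changes by at most $2\varepsilon$, by (L). Thus, the values of $\varphi_a$ on the profiles with $A_a(\mathbf P)=x$ span an interval of length at most $2\eta$. Let $g_a(x)$ be its midpoint. Then
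$$|\varphi_a(\mathbf P)-g_a(A_a(\mathbf P))|\le\eta.\tag{2}$$

For $a\ne b$ and $S\subseteq N$, define
$$p_{ab}(S)=\tfrac12\big(\varphi_a(\mathbf P^{ab}(S))-\varphi_b(\mathbf P^{ab}(S))\big).$$
Since $\mathbf P^{ab}(S)=\mathbf P^{ba}(N\setminus S)$, we have
$$p_{ab}(S)+p_{ba}(N\setminus S)=0.\tag{3}$$
We will apply Lemma 1 to the function
$$G_a(x)=g_a(x)-\sum_{b\ne a}p_{ab}(\{i:b\notin x_i\}),\qquad x\in X_a^N.$$

**Step 2: Bounding interactions.** Fix $a$, a coalition $S$, and $T=N\setminus S$. We write $\triangle$ for the symmetric difference.

**Claim 3.** *Let $B\subseteq M\setminus\{a\}$. Suppose that $x_i\triangle y_i$ is contained in $B$ for all $i\in S$ and disjoint from $B$ for all $i\in T$. Then $|\square G_a(x_S,y_S\mid x_T,y_T)|\le8\eta$.*

*Proof.* We choose orders $P_i,Q_i$ with $A_a(P_i)=x_i$ and $A_a(Q_i)=y_i$ as follows.

- For $i\in S$, both orders list $x_i\setminus B=y_i\setminus B$ first and the elements of $B\cup\{a\}$ next. Then $B\cup\{a\}$ is the difference of two nested common top sets. By (L), a switch between $P_i$ and $Q_i$ changes $\varphi_{B\cup\{a\}}$ by at most $2\varepsilon$.
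- For $i\in T$, both orders list $x_i\cap B=y_i\cap B$ first and the rest of $B$ last. Then $B$ is the disjoint union of a common top set and the complement of a common top set. By (L), a switch changes $\varphi_B$ by at most $2\varepsilon$.

Consider the four profiles in which each of $S$ and $T$ reports either its $P$-orders or its $Q$-orders. On these profiles, the interaction of $\varphi_{B\cup\{a\}}$ is at most $4|S|\varepsilon$ in absolute value, and that of $\varphi_B$ is at most $4|T|\varepsilon$. Hence that of $\varphi_a=\varphi_{B\cup\{a\}}-\varphi_B$ is at most $4\eta$. By (2), $|\square g_a|\le8\eta$.

Finally, each term $p_{ab}$ has interaction zero. It is unaffected by the move of $T$ if $b\in B$, and by the move of $S$ if $b\notin B$. ∎

**Claim 4.** *If all entries of $x$ and $y$ lie in $\{\emptyset,\{b\}\}$, then $|\square G_a(x_S,y_S\mid x_T,y_T)|\le5\eta$.*

*Proof.* Any vector $z$ with such entries equals $A_a(\mathbf P)$ for $\mathbf P=\mathbf P^{ab}(\{i:z_i=\emptyset\})$. By the definitions,
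$$G_a(z)=\big(g_a(z)-\varphi_a(\mathbf P)\big)+\tfrac12\varphi_{\{a,b\}}(\mathbf P)-\sum_{c\ne a,b}p_{ac}(N).$$
The first term lies in $[-\eta,\eta]$ by (2). The second varies by at most $\eta/2$ across these profiles by (L), and the third is constant. Thus, the four values in the interaction lie in an interval of length $5\eta/2$. ∎

**Claim 5.** *All interactions of $G_a$ have absolute value at most $37(m-1)\eta$.*

*Proof.* Any move of $S$ splits into $m-1$ moves, each of which changes only the membership of one alternative $b$ in the agents' sets. It therefore suffices to prove the bound $37\eta$ when $x_i\triangle y_i\subseteq\{b\}$ for all $i\in S$.

Let $x_i^\circ=x_i\cap\{b\}$ and $y_i^\circ=y_i\cap\{b\}$. Split the move of $T$ as
$$x_T\to x_T^\circ\to y_T^\circ\to y_T.$$
The first and last parts contribute at most $8\eta$ each, by Claim 3 with $B=\{b\}$. For the middle part, split the move of $S$ as
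$$x_S\to x_S^\circ\to y_S^\circ\to y_S.$$
Here the first and last parts contribute at most $8\eta$ each, by Claim 3 with $B=M\setminus\{a,b\}$. The remaining interaction is at most $5\eta$ by Claim 4. The total is $37\eta$. ∎

Apply Lemma 1 to each $G_a$ with $\ell=m-1$. Together with (2), the approximation error for $\varphi_a$ is at most
$$\big(202\cdot37(m-1)^2+1\big)\eta\le\rho:=7474\,m^2\eta.$$
After adding $\rho$ to the term of one agent, we obtain functions $r_{ia}:X_a\to\mathbb R$ such that
$$\chi_a(\mathbf P):=\sum_i r_{ia}(A_a(P_i))+\sum_{b\ne a}p_{ab}(N_{ab}(\mathbf P))\quad\text{satisfies}\quad\varphi_a\le\chi_a\le\varphi_a+2\rho.\tag{4}$$

**Step 3: Making the total mass constant.** For $U\subseteq M$, define
$$v_i(U)=\max\sum_{j=1}^{|U|}r_{ia_j}(\{a_1,\dots,a_{j-1}\}),$$
where the maximum is over all orderings $a_1,\dots,a_{|U|}$ of $U$, and $v_i(\emptyset)=0$. For $a\notin U$, put $u_{ia}(U)=v_i(U\cup\{a\})-v_i(U)$. Appending $a$ to an optimal ordering of $U$ shows that $u_{ia}(U)\ge r_{ia}(U)$. Hence
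$$\chi'_a(\mathbf P):=\sum_i u_{ia}(A_a(P_i))+\sum_{b\ne a}p_{ab}(N_{ab}(\mathbf P))\ \ge\ \chi_a(\mathbf P).$$

When we sum over $a$, the pairwise terms cancel by (3), and the terms of each agent telescope. Therefore, at every profile,
$$\sum_a\chi'_a(\mathbf P)=\sum_i v_i(M)=\max_{\mathbf Q}\sum_a\chi_a(\mathbf Q)=:1+\kappa.$$
The second equality holds because the orders $Q_i$ can be chosen independently. By (4), $0\le\kappa\le2m\rho$. The differences $\chi'_a-\varphi_a$ are non-negative and sum to $\kappa$, so
$$\varphi_a\le\chi'_a\le\varphi_a+\kappa.\tag{5}$$

Each $\chi'_c$ depends only on $A_c(\mathbf P)$. Consequently, when an agent swaps two adjacent alternatives $a$ and $b$, only $\chi'_a$ and $\chi'_b$ can change, and they change by opposite amounts.

**Step 4: Making swaps monotonic.** Fix a pair $\{a,b\}$, labeled in either way. Consider a profile with $N_{ab}=S$ in which agent $i\notin S$ ranks a set $U$ first, then $b$, and then $a$. If she swaps $a$ and $b$, then $\chi'_a$ increases by
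$$w_i(U)+p_{ab}(S\cup\{i\})-p_{ab}(S),\quad\text{where }w_i(U)=u_{ia}(U)-u_{ia}(U\cup\{b\}).\tag{6}$$

For each $i$, let $U_i\subseteq M\setminus\{a,b\}$ minimize $w_i$. Let $\mathbf Q(S)$ be the profile in which each agent $i$ ranks $U_i$ first, then $a$ and $b$, and then the rest. She ranks $a$ above $b$ exactly if $i\in S$, and her order is otherwise independent of $S$. Put $\omega(S)=\chi'_a(\mathbf Q(S))$. By the choice of $U_i$, the increase (6) is always at least $\omega(S\cup\{i\})-\omega(S)$.

In the swap above, $U\cup\{a\}$ is a top set of the new order, so $\varphi_{U\cup\{a\}}$ falls by at most $\varepsilon$ by Fact 1. Also, $\varphi_U$ rises by at most $\varepsilon$. Thus, $\varphi_a$ falls by at most $2\varepsilon$. With (5), we get for all $S'\subseteq S$ that
$$\omega(S')\le\varphi_a(\mathbf Q(S'))+\kappa\le\varphi_a(\mathbf Q(S))+2\eta+\kappa\le\omega(S)+\mu,$$
where $\mu=\kappa+2\eta$. Hence
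$$e(S):=\max_{S'\subseteq S}\omega(S')-\omega(S)$$
lies in $[0,\mu]$, and $\omega+e$ is non-decreasing with respect to inclusion.

At every profile $\mathbf P$, add $e(N_{ab}(\mathbf P))$ to coordinate $a$ and $\mu-e(N_{ab}(\mathbf P))$ to coordinate $b$. Now the swap in (6) raises coordinate $a$ by at least
$$(\omega+e)(S\cup\{i\})-(\omega+e)(S)\ge0,$$
and it lowers coordinate $b$ by the same amount. The added terms are unaffected by adjacent swaps of any other pair. We can therefore add these terms for all $\binom m2$ pairs simultaneously. Call the result $\chi''$.

**Step 5: Normalizing.** We have $\chi''\ge\varphi\ge0$. The total mass of $\chi''$ is the constant $1+\zeta$, where
$$\zeta=\kappa+\binom m2\mu\le\frac{m^2}2\,\mu\le(7474\,m^5+m^2)\eta\le C_mn\varepsilon.$$
Thus, $\psi=\chi''/(1+\zeta)$ is a mechanism. Under $\psi$, every adjacent swap transfers a non-negative amount of probability from the lowered to the raised alternative and changes nothing else.

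Any misreport can be sorted into the true order by adjacent swaps that raise the truly preferred alternative. None of these swaps lowers the agent's expected utility, so $\psi$ is strategyproof.

If $\zeta=0$, then $\psi=\varphi$ and we take $\beta=0$. Otherwise, $\varphi'=(\chi''-\varphi)/\zeta$ is a mechanism, and $\psi=(1-\beta)\varphi+\beta\varphi'$ for $\beta=\zeta/(1+\zeta)\le C_mn\varepsilon$. ∎

### B.2 Proof of Corollary 1

Let $\psi$ and $\beta$ be as in Theorem 1. Then $\psi_a\ge1-\beta$ whenever all agents rank $a$ first. By Fact 3, we can write $\psi=\sum_{i=0}^n\alpha_i\psi^i$ as a convex combination, where $\psi^0$ is a mixture of duples and $\psi^i$ depends only on $P_i$ for $i\ge1$.

For each $a$, fix one profile at which all agents rank $a$ first. Every duple gives the common first choice probability zero in at least $m-2$ of these $m$ profiles. Hence $(m-2)\alpha_0\le m\beta$, and so $\alpha_0\le3\beta$.

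Let $e_{ia}$ be the maximum of $1-\psi^i_a(P_i)$ over the orders that rank $a$ first. The profile of the maximizing orders shows that $\sum_{i\ge1}\alpha_ie_{ia}\le\beta$ for each $a$.

Replace each $\psi^i$ with $i\ge1$ by the dictatorship of agent $i$, and replace $\psi^0$ by any dictatorship. This moves $\psi$ by a distance of at most $\alpha_0+\sum_a\sum_{i\ge1}\alpha_ie_{ia}\le(m+3)\beta$. Since $\varphi$ is within distance $\beta$ of $\psi$, the corollary follows. ∎

### B.3 Proof of Theorem 2

**Statement 1.** If $K=0$, there is nothing to prove. Otherwise, apply Theorem 1 to some $\varphi\in\mathrm{Opt}(\varepsilon_1)$. The deficit at a profile is an affine function of the lottery with values in $[0,1]$. Therefore,
$$\delta(0)\le\delta(\psi)\le\delta(\varphi)+\beta\le\delta(\varepsilon_1)+C_mn\varepsilon_1.$$
This gives $\sigma_1\le C_mn$. The remaining assertions follow from Fact 2.

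**Statement 2.** By convexity, $\sigma_1\ge(\delta(0)-\delta(\varepsilon))/\varepsilon$ for every $\varepsilon>0$.

First let $m\in\{2,3\}$. Give value 1 to $a$ at $\mathbf P^{ab}(\emptyset)$ and to $b$ at $\mathbf P^{ab}(N)$, and value 0 otherwise. By Fact 1, a strategyproof $\psi$ satisfies $\psi_a(\mathbf P^{ab}(\emptyset))\le\psi_a(\mathbf P^{ab}(N))$, so $\delta(0)\ge1/2$. The mechanism that selects $b$ with probability $|N_{ab}(\mathbf P)|/n$, and $a$ otherwise, shows that $\delta(1/n)=0$. Hence $\sigma_1\ge n/2$.

Now let $m\ge4$ and $q=\lfloor m/2\rfloor$. Put $s_r=(-1)^r$ for $r\le2q$, and $s_m=0$ if $m$ is odd. Let $\operatorname{sgn}(P)$ be the sign of the order $P$ relative to a fixed order. At a profile $(P,\dots,P)$, give the alternative of rank $r$ the value $(1+\operatorname{sgn}(P)s_r)/2$. The best value at such a profile is 1. At all other profiles, all values are 0.

Let $\psi$ be strategyproof. By (L) with $\varepsilon=0$, the probability $\psi_a(P,\dots,P)$ depends only on $A_a(P)$, and so does the rank of $a$. Since $m\ge4$, two alternatives lie on the same side of $a$. Transposing them shows that exactly half of the orders with a given set $A_a(P)$ have positive sign. Therefore, the value achieved by $\psi$, averaged over the profiles $(P,\dots,P)$, is $1/2$. This gives $\delta(0)\ge1/2$.

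Next, choose numbers $b_1>\dots>b_q>0$ with sum $1/2$. Choose $\tau>0$ such that $2\tau$ is smaller than $b_q$ and all differences $b_j-b_{j+1}$. Consider the mechanism that draws an agent $i$ uniformly and selects her $r$th choice with probability
$$b_{\lceil r/2\rceil}+\tau\operatorname{sgn}(P_i)s_r\qquad(r\le2q).$$
The multiset of these probabilities does not depend on her report. Moreover, for every $r$, the sum of the first $r$ of them is within $2\tau$ of the sum of the $r$ largest. By Fact 1, the mechanism is $(2\tau/n)$-approximately strategyproof. It achieves the value $1/2+q\tau$ at every profile $(P,\dots,P)$. Hence $\delta(2\tau/n)\le1/2-q\tau$, and $\sigma_1\ge qn/2$. ∎

### B.4 Proof of Proposition 1

For $h\le r$, let $S_h=\{h\}$ and $T_h=\{h\}\cup\{r+1,\dots,r+h\}$. These $2r$ coalitions are distinct. Give value $2w_h$ to $a$ at $\mathbf P^{ab}(S_h)$ and to $b$ at $\mathbf P^{ab}(T_h)$, and value 0 otherwise.

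Let $\varphi$ be $\varepsilon$-approximately strategyproof. Applying Fact 1 to the $h$ agents in $T_h\setminus S_h$, one at a time, gives
$$\varphi_a(\mathbf P^{ab}(S_h))\le\varphi_a(\mathbf P^{ab}(T_h))+h\varepsilon.$$
Thus, the deficits at these two profiles sum to at least $2w_h(1-h\varepsilon)$. This proves the lower bound.

For the upper bound, let $S=N_{ab}(\mathbf P)$ and $R=\{1,\dots,r\}$. Select $a$ with probability
$$\frac12+\varepsilon\Big(\frac{\max(S\cap R)}2-|S\setminus R|\Big),$$
truncated to $[0,1]$, where $\max\emptyset=0$. Otherwise, select $b$.

Adding an agent to $S$ lowers this probability by at most $\varepsilon$. Hence neither an agent who prefers $a$ and leaves $S$, nor one who prefers $b$ and joins $S$, gains more than $\varepsilon$. Before truncation, the probability is $(1+h\varepsilon)/2$ at $S_h$ and $(1-h\varepsilon)/2$ at $T_h$. The deficit at both profiles is therefore $w_h(1-h\varepsilon)_+$. ∎

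### B.5 Proof of Theorem 3

By Fact 2 and Theorem 2, each function $t\mapsto\delta_n(t/n)$ is convex, non-increasing, and $C_m$-Lipschitz. These properties pass to pointwise limits. Hence statement 1 implies statement 2.

Conversely, let $f$ satisfy statement 2. If $f=0$, take $d=0$. Otherwise, scale the axes so that $f(0)=1/2$ and $f$ is $(1/6)$-Lipschitz. Then $f(t)\ge f(0)(1-t/3)$ for all $t$.

Given $n\ge2$ and $h\le\lfloor n/2\rfloor$, let $w_h$ be the largest $w\ge0$ such that $w(1-ht/n)\le f(t)$ for all $t\ge0$. Then $w_h\le1/2$, and Proposition 1 gives a problem with
$$\delta_n(t/n)=\max_h w_h(1-ht/n)_+\le f(t).$$
It remains to prove convergence at points $t_0$ with $f(t_0)>0$.

Write the supporting line given by the right derivative of $f$ at $t_0$ as $w(1-st)$, where $0<w\le f(0)$ and $s\ge0$. We claim that $s\le1/3$.

- For $t_0=0$, this is the Lipschitz bound.
- For $0<t_0<3$, it follows from $w(1-st_0)=f(t_0)\ge w(1-t_0/3)$.
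- For $t_0\ge3$, it follows from $1-st_0>0$.

Thus, $h=\lfloor sn\rfloor+1$ is at most $\lfloor n/2\rfloor$ for large $n$. Since $h/n\ge s$, we have $w_h\ge w$. Therefore,
$$\delta_n(t_0/n)\ge w(1-ht_0/n)\longrightarrow w(1-st_0)=f(t_0).\qquad∎$$

### B.6 Proof of Proposition 2

Fix $n$, $k$, and $t$, and let $\varphi$ be optimal at $t/k$ for $k$ agents. We define a mechanism for $n$ agents. Given $\mathbf P$, draw $k$ agents uniformly with replacement and apply $\varphi$ to the sampled profile $\mathbf Q$.

An agent who is drawn $j$ times gains at most $jt/k$ by misreporting, as we see by changing her copies one at a time. Since $\mathbb E[j]=k/n$, the new mechanism is $(t/n)$-approximately strategyproof.

Let $\xi=\max_a\big(d(a,\mathbf Q)-d(a,\mathbf P)\big)$. Each $d(a,\mathbf Q)$ is an average of $k$ independent variables in $[0,1]$ with mean $d(a,\mathbf P)$. Hoeffding's lemma gives $\mathbb E[e^{\lambda\xi}]\le me^{\lambda^2/(8k)}$ for all $\lambda>0$. Jensen's inequality with $\lambda=\sqrt{8k\ln m}$ then yields $\mathbb E[\xi]\le\sqrt{\ln m/(2k)}$.

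The value of the lottery $\varphi(\mathbf Q)$ at $\mathbf P$ is at least $\max_a d(a,\mathbf Q)-\delta_k(t/k)-\xi$. Moreover, $\mathbb E[\max_a d(a,\mathbf Q)]\ge\max_a d(a,\mathbf P)$. Hence
$$\delta_n(t/n)\le\delta_k(t/k)+\sqrt{\frac{\ln m}{2k}}.$$
Taking the supremum over $n$ gives the lower bound in the proposition. The upper bound holds by the definition of $F$. ∎

### B.7 Proof of Proposition 3

**Upper bound.** Let $\varepsilon>0$ and $\lambda=\varepsilon(m-1)/(m-2)$. Let $z_j=n\,d(j,\mathbf P)$ be the total score of alternative $j$. Select $j$ with probability $x_j=(\lambda z_j-\tau)_+$, where $\tau$ is the unique number for which these probabilities sum to 1.

A misreport that changes $z$ moves one point from some alternative $a$ to another alternative $b$. Under Plurality, $a$ is the agent's true first choice. Under Veto, $b$ is her true last choice. In both cases, she prefers $a$ to $b$.

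Move this point continuously at unit speed. Then $x$ is continuous and piecewise linear, and its support $W$ is constant in the interior of each piece. There are three cases.

- If $a,b\in W$, then probability moves only from $a$ to $b$, and the agent does not gain.
- If $a,b\notin W$, then $x$ is constant.
- If exactly one of them is in $W$, then its probability changes at rate $\lambda(1-1/|W|)$, and the other probabilities in $W$ move in the opposite direction. Since $|W|\le m-1$, the agent gains at a rate of at most $\lambda(m-2)/(m-1)=\varepsilon$.

Thus, the mechanism is $\varepsilon$-approximately strategyproof.

For $j\in W$, we have $z_{\max}-z_j=(x_{\max}-x_j)/\lambda$. Put $y=1-x_{\max}$. By the Cauchy–Schwarz inequality,
$$\sum_j x_j(z_{\max}-z_j)=\frac{x_{\max}-\sum_jx_j^2}{\lambda}\le\frac1\lambda\Big(y-\frac m{m-1}y^2\Big)\le\frac{m-1}{4m\lambda}.$$
Hence $\delta_n(\varepsilon)\le(m-2)/(4mn\varepsilon)$ for all $n$, which gives the upper bound.

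**Lower bound.** Let $t\ge m^2$, $k=m-1$, and $\alpha=1-1/k$. Fix a rational $\gamma\in(0,\alpha/(2t))$. Choose $n$ divisible by $k$ such that $g=\gamma n$ is an integer. Put $\Gamma=1/k-m\gamma$. Then $\Gamma\ge1/(2m)$ and $\gamma/\Gamma\le m/t$. Let $\varphi$ be optimal at $\varepsilon=t/n$, and write $\delta$ for its deficit.

Fix an alternative $c$ and construct a profile $\mathbf Q$ as follows.

- *Plurality.* For each $b\ne c$, there are $g$ agents whose orders begin with $c\succ b$. The first choices of the other $n-kg$ agents are divided equally among the alternatives other than $c$.
- *Veto.* For each $b\ne c$, there are $g$ agents who rank $b$ last. The other $n-kg$ agents rank $c$ last.

In both cases, the $k$ alternatives other than $c$ have equal value, and the value of $c$ is lower by at least $\Gamma$. Hence $\varphi_c(\mathbf Q)\le\delta/\Gamma$. Choose $b\ne c$ with $\varphi_b(\mathbf Q)\le1/k$.

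Obtain $\mathbf Q'$ by changing the orders of the $g$ agents associated with $b$. Under Plurality, they swap $c$ and $b$, so $\{b,c\}$ is a top set of their old orders. Under Veto, they switch to orders that end with $b\succ c$, so $M\setminus\{b,c\}$ is a top set of their new orders. In both cases, Fact 1 yields
$$\varphi_b(\mathbf Q')\le\varphi_{\{b,c\}}(\mathbf Q')\le\varphi_{\{b,c\}}(\mathbf Q)+g\varepsilon\le\frac1k+\frac\delta\Gamma+\gamma t.$$

At $\mathbf Q'$, the value of $b$ exceeds that of every other alternative by at least $\gamma$. Therefore, $\delta\ge\gamma(\alpha-\delta/\Gamma-\gamma t)$, and so
$$F(t)\ge\delta\ge\frac{\gamma(\alpha-\gamma t)}{1+m/t}.$$
Letting $\gamma$ tend to $\alpha/(2t)$ gives $F(t)\ge\alpha^2/(4(t+m))$. ∎
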